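# A short proof of Kalmes' Runge theorem for operators with a single characteristic direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmes characterized the Runge pairs for a class of constant coefficient operators that contains the heat and Schrödinger operators. We give a short proof of both directions of his theorem, using only textbook facts. Sufficiency follows by intersecting a support with the complement of the smaller domain in one hyperplane: the intersection is compact and relatively open. Necessity needs a solution supported in a thin slab, which we obtain in one formula by summing plane waves over all roots of the symbol.

## 1. The theorem

Let $P$ be a complex polynomial of degree $m\ge1$ in $d\ge2$ variables, with principal part $P_m$. Put $D=-i\partial$, and let $L=P(-D)$ be the transpose of $P(D)$.

For open $X\subseteq\mathbb R^d$, let $\mathscr E_P(X)$ and $\mathscr D'_P(X)$ be the kernels of $P(D)$ in the Fréchet space $\mathscr E(X)=C^\infty(X)$ and in $\mathscr D'(X)$ with its strong topology. We call $X$ *$P$-convex* if $P(D)$ maps $\mathscr E(X)$ onto itself. By Malgrange's theorem, this is the same as $P$-convexity for supports [H, §10.6].

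Fix open sets $X_1\subseteq X_2\subseteq\mathbb R^d$, write $H_c=\{x:x_1=c\}$, and consider the following conditions.

- **(i)** The restrictions of elements of $\mathscr E_P(X_2)$ are dense in $\mathscr E_P(X_1)$.
- **(ii)** The restrictions of elements of $\mathscr D'_P(X_2)$ are dense in $\mathscr D'_P(X_1)$.
- **(iii)** For no $c\in\mathbb R$ does $X_2$ contain a compact connected component of $H_c\setminus X_1$.

Two hypotheses on $P$ occur.

- **(P1)** $\{\xi\in\mathbb R^d:P_m(\xi)=0\}=\mathbb Re_1$.
- **(P2)** $P_m(se_1+ze_d)=az^m$ for all $s,z$, with a constant $a\neq0$.

**Theorem.**

**(a)** *If (P1) holds and $X_2$ is $P$-convex, then (iii) implies (i) and (ii).*

**(b)** *If $X_1$ and $X_2$ are $P$-convex, then (i) and (ii) are equivalent.*

**(c)** *If (P2) holds, then (ii) implies (iii).*

*In particular, if (P1) and (P2) hold and both sets are $P$-convex, the three conditions are equivalent.*

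Parts (a) and (b) contain Theorem 1 of Kalmes [K21], which also assumes in (a) that $X_1$ is $P$-convex. Part (c) is Theorem 2 of [K21]. The hypothesis there is that $e_1$ is characteristic, $e_d$ is not, and
$$P(\xi)=\sum_{k=0}^m Q_k(\xi_1,\dots,\xi_{d-1})\,\xi_d^k,\qquad \deg_{\xi_1}Q_k<m-k\quad(k<m).$$
Since $\deg Q_k\le m-k$, the inequalities say exactly that the monomials $\xi_1^{m-k}\xi_d^k$ with $k<m$ are absent from $P$. So that hypothesis is (P2).

### Previous results and proofs

The elliptic analogue is due to Lax [L] and Malgrange [M]. Jones [J] treated the heat operator with $X_2=\mathbb R^d$. Diaz [Di] considered general $X_2$, but his proof has a gap (see [K21, §1]). Shlapunov and Vilkov [SV] treat parabolic systems under regularity assumptions on the boundaries.

The proof in [K21] has three parts.

1. *Sufficiency* uses a geometric characterization of $P$-convexity from [K19]. A case analysis then produces curves that start in $X_1$ and escape to the boundary of $X_2$ or to infinity. Zeros are propagated along polygonal approximations of these curves, and the theorem of supports and a decomposition finish the argument.
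2. *Necessity* uses a solution supported in a slab. It is built from Hörmander's half-space solution, a recursive solution of the Cauchy problem, a multinomial formula for that recursion, and Gevrey estimates.
3. *The equivalence of (i) and (ii)* uses a theorem of Trèves [Tr, Theorem 26.1], a theorem of Floret, and Grothendieck–Köthe duality.

Later extensions follow this route. Debrouwere and Kalmes [DK, §3] adapt the curve argument to subspace elliptic operators. The most recent treatment I know, by Ciaś and Kalmes [CK], allows linear characteristic cones of higher dimension. It refers to [K21] for parts 1 and 3. In part 2 it dispenses with the half-space solution, but keeps the recursion and the multinomial estimates.

### What is new

The contribution is the proof.

- Part 1 is replaced by an open-and-closed argument in $H_c\setminus X_1$ (Proposition 2). It needs no curves and no geometric description of $P$-convexity.
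- The slab solution in part 2 is given by formula (2) below. No Cauchy problem is solved and no Puiseux series is used.
- Part 3 is proved directly from the Hahn–Banach and open mapping theorems and a fundamental solution (Proposition 5).

No result of [K19], [K21], [DK], [CK] or [Tr] is used. As in the work of Malgrange and Trèves, the proof passes through a condition on supports:

- **(S)** If $u\in\mathscr E'(X_2)$ and $\operatorname{supp}Lu\subseteq X_1$, then $\operatorname{supp}u\subseteq X_1$.

## 2. Standard facts

Besides basic functional analysis, we use four classical facts.

**Holmgren's theorem** [H, Theorem 8.6.5]. Let $u$ be a distribution with $Lu=0$ near a point $w\in\operatorname{supp}u$. If a real polynomial $q$ attains its minimum over $\operatorname{supp}u$ at $w$, then $P_m(\nabla q(w))=0$.

**Fundamental solutions** [H, Theorem 7.3.10]. There is $\Phi\in\mathscr D'(\mathbb R^d)$ with $P(D)\Phi=\delta$. Its reflection $\check\Phi$ satisfies $L\check\Phi=\delta$, so $u=\check\Phi*Lu$ for every $u\in\mathscr E'(\mathbb R^d)$.

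**Šura-Bura's theorem** [R, appendix to Chapter 13]. In a locally compact Hausdorff space, a compact connected component has a neighbourhood basis of compact open sets.

**Gevrey cutoffs** (cf. [H, §1.3]). Let $I$ be a compact interval in an open interval $J$, and let $0<\theta<1$. There is $g\in\mathscr D(J)$ with $g=1$ near $I$ and $|\hat g(s)|\le Ce^{-b|s|^\theta}$ on $\mathbb R$, for some $b,C>0$.

To obtain $g$, convolve the indicator of an interval slightly larger than $I$ with all the uniform probability densities on $[-a_n,a_n]$, where $a_n=\eta n^{-1/\theta}$, $n\ge1$, and $\eta>0$ is small. The resulting factors $\sin(a_ns)/(a_ns)$ of $\hat g(s)$ have modulus at most $1$, and at most $1/2$ when $n\le(\eta|s|/2)^\theta$.

## 3. From (iii) to (S)

The following consequence of Holmgren's theorem is well known; compare [Z] and [H, Theorem 8.6.8]. We include a proof. Write $x=(x_1,x')$.

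**Lemma 1.** *Assume (P1). If $u\in\mathscr D'(\mathbb R^d)$ and $x\in\operatorname{supp}u\setminus\operatorname{supp}Lu$, then $\operatorname{supp}u$ contains a neighbourhood of $x$ in the hyperplane $H_{x_1}$.*

*Proof.* Choose $r>0$ with $2r<\operatorname{dist}(x,\operatorname{supp}Lu)$, and let $y\in H_{x_1}$ satisfy $|y-x|\le r$. Given $n\ge1$, let $w$ minimize
$$q(w)=n^2(w_1-y_1)^2+|w'-y'|^2$$
over the closed set $\operatorname{supp}u$. Then $|w-y|^2\le q(w)\le q(x)\le r^2$, so $Lu=0$ near $w$.

By Holmgren's theorem and (P1), $\nabla q(w)\in\mathbb Re_1$, that is, $w'=y'$. Now $q(w)\le r^2$ gives $|w-y|\le r/n$. Since $n$ is arbitrary, $y\in\operatorname{supp}u$. ∎

**Proposition 2.** *Under (P1), (iii) implies (S).*

*Proof.* Let $u\in\mathscr E'(X_2)$ with $\operatorname{supp}Lu\subseteq X_1$. Fix $c$ and put
$$F=H_c\setminus X_1,\qquad A=F\cap\operatorname{supp}u .$$
The set $A$ is a compact subset of $X_2$. It is open in $F$ by Lemma 1, because $F$ misses $\operatorname{supp}Lu$. Hence any component of $F$ that meets $A$ lies in $A$, and so is compact and contained in $X_2$. By (iii), $A$ is empty. This holds for all $c$, so $\operatorname{supp}u\subseteq X_1$. ∎

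## 4. From (S) to (iii)

**Lemma 3.** *Assume (P2), and let $I$ be a compact interval in an open interval $J$. There are $v\in\mathscr E_P(\mathbb R^d)$ and $\lambda_1,\dots,\lambda_m\in\mathbb C$ such that*
$$\operatorname{supp}v\subseteq J\times\mathbb R^{d-1},\qquad v(x)=\sum_{j=1}^m e^{i\lambda_jx_d}\quad\text{for }x_1\in I.$$

*Proof.* By (P2), $P(se_1+ze_d)$ is $az^m$ plus terms of total degree at most $m-1$ in $(s,z)$. For $s\in\mathbb R$, let $z_1(s),\dots,z_m(s)$ be its roots in $z$, with multiplicity and in any order. Each root satisfies $|z|^m\le C\max(|z|,1+|s|)^{m-1}$. Therefore, for some constant $M$,
$$|z_j(s)|\le M(1+|s|)^\gamma,\qquad \gamma=1-\tfrac1m. \tag{1}$$
The power sums $\sigma_k(s)=\sum_j z_j(s)^k$ are symmetric in the roots, so they are polynomials in $s$.

Take a Gevrey cutoff $g$ for $I\subset J$ with $\gamma<\theta<1$, and set
$$v(x)=\frac1{2\pi}\int_{\mathbb R}\hat g(s)\sum_{j=1}^m e^{i(sx_1+z_j(s)x_d)}\,ds
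=\sum_{k=0}^\infty\frac{(ix_d)^k}{k!}\,\bigl(\sigma_k(D)g\bigr)(x_1). \tag{2}$$
To justify this, note that $\sum_je^{iz_j(s)x_d}=\sum_k(ix_d)^k\sigma_k(s)/k!$. By (1), the absolute values of the terms on either side sum to at most
$$m\exp\bigl(M|x_d|(1+|s|)^\gamma\bigr).$$
Since $\theta>\gamma$, this bound times $|\hat g(s)|$ times any power of $1+|s|$ is integrable in $s$, locally uniformly in $x$. So we may differentiate the integral in (2) under the integral sign any number of times. We may also integrate the series term by term, which gives the second equality by Fourier inversion.

The integral shows that $v$ is smooth and $P(D)v=0$, since each exponential is a solution. The series involves only differential operators applied to $g$. It therefore vanishes for $x_1\notin\operatorname{supp}g$. For $x_1\in I$ we have $(\sigma_k(D)g)(x_1)=\sigma_k(0)$, so the series equals $\sum_je^{iz_j(0)x_d}$. ∎

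For the heat operator, the series in (2) is twice Tychonoff's series $\sum_k g^{(k)}(x_1)x_d^{2k}/(2k)!$ from [Ty]. Solutions with partially bounded support for operators with principal part $D_d^m$ go back to Cohoon [C]. The idea of cutting off a slab solution, used next, is taken from [K21].

**Proposition 4.** *Under (P2), (S) implies (iii).*

*Proof.* Suppose $X_2$ contains a compact component of $F=H_c\setminus X_1$. By Šura-Bura's theorem, there is a nonempty compact set $A\subseteq F\cap X_2$ that is open in $F$. Since $F\setminus A$ is closed, we can choose $\chi\in\mathscr D(X_2)$ equal to $1$ near $A$ and to $0$ near $F\setminus A$.

Then $\operatorname{supp}\nabla\chi$ misses $F$, so the compact set $\operatorname{supp}\nabla\chi\setminus X_1$ misses $H_c$. It therefore misses $J\times\mathbb R^{d-1}$ for some open interval $J\ni c$.

Fix $x^0\in A$. The polynomial $P(-\xi)$ also satisfies (P2). Lemma 3 and a translation in $x_d$ thus give a smooth $v$ with
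$$Lv=0,\qquad \operatorname{supp}v\subseteq J\times\mathbb R^{d-1},\qquad v(x^0)=m.$$
The function $u=\chi v\in\mathscr D(X_2)$ satisfies
$$\operatorname{supp}Lu\subseteq\operatorname{supp}\nabla\chi\cap\operatorname{supp}v\subseteq X_1 .$$
But $u(x^0)\ne0$ and $x^0\notin X_1$, so (S) fails. ∎

## 5. Duality

This section uses neither (P1) nor (P2). The arguments concerning (i) are the classical ones of Malgrange and Trèves.

**Proposition 5.**

1. *If $X_2$ is $P$-convex, then (S) implies (i) and (ii).*
2. *If $X_1$ is $P$-convex, then (i) implies (S).*
3. *For arbitrary open sets, (ii) implies (S).*

*Proof.* We first note:

> $(*)$ If $X$ is $P$-convex and $\mu\in\mathscr E'(X)$ annihilates $\mathscr E_P(X)$, then $\mu=Lu$ for some $u\in\mathscr E'(X)$.

Indeed, $\langle u,P(D)f\rangle:=\langle\mu,f\rangle$ is a well-defined linear form on $P(D)\mathscr E(X)=\mathscr E(X)$. It is continuous by the open mapping theorem.

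*1.* Let $\mu\in\mathscr E'(X_1)$ annihilate $\mathscr E_P(X_2)$. By $(*)$, $\mu=Lu$ with $u\in\mathscr E'(X_2)$, and by (S), $u\in\mathscr E'(X_1)$. Hence
$$\langle\mu,f\rangle=\langle u,P(D)f\rangle=0 \tag{3}$$
for all $f\in\mathscr E_P(X_1)$. The Hahn–Banach theorem gives (i).

If in addition $\mu\in\mathscr D(X_1)$, then $u=\check\Phi*\mu$ is smooth. So $u\in\mathscr D(X_1)$, and (3) holds for all $f\in\mathscr D'_P(X_1)$. The dual of $\mathscr D'(X_1)$ is $\mathscr D(X_1)$, so Hahn–Banach shows that even the restrictions of elements of $\mathscr E_P(X_2)$ are dense in $\mathscr D'_P(X_1)$. This gives (ii).

For the other two parts, let $u\in\mathscr E'(X_2)$ with $\operatorname{supp}Lu\subseteq X_1$.

*2.* The distribution $Lu\in\mathscr E'(X_1)$ annihilates $\mathscr E_P(X_2)$, hence also $\mathscr E_P(X_1)$ by (i). By $(*)$, $Lu=Lu_1$ with $u_1\in\mathscr E'(X_1)$. Convolving with $\check\Phi$ gives $u=u_1$.

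*3.* Let $B$ be an open ball about $0$ so small that, for every $\rho\in\mathscr D(B)$, the function $\varphi=u*\rho$ satisfies $\varphi\in\mathscr D(X_2)$ and $L\varphi\in\mathscr D(X_1)$. Then $L\varphi$ annihilates $\mathscr D'_P(X_2)$, hence also $\mathscr D'_P(X_1)$ by (ii). For $x\notin X_1$, the latter space contains the restriction of $\Phi(\cdot-x)$. Thus
$$0=\langle\Phi(\cdot-x),L\varphi\rangle=\varphi(x)=\langle u,\rho(x-\cdot)\rangle .$$
Since $\rho$ is arbitrary, $u$ vanishes on $x+B$. So $x\notin\operatorname{supp}u$. ∎

**Proof of the Theorem.** Part (a) follows from Propositions 2 and 5(1). Part (b) follows from Proposition 5, which makes both (i) and (ii) equivalent to (S). Part (c) follows from Propositions 5(3) and 4. ∎

## 6. Consequences

**The slab theorem.** Lemma 3 also proves Theorem 5 of [K21] in full. Given $0<\varepsilon<T$, take $I=[-T,-\varepsilon]$ and $J=(-T-\varepsilon,0)$. On $I\times\mathbb R^{d-1}$, the solution $v$ coincides with a nonzero entire function. So it is real analytic in the interior of this slab, and
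$$[-T,-\varepsilon]\times\mathbb R^{d-1}\subseteq\operatorname{supp}v\subseteq[-T-\varepsilon,0]\times\mathbb R^{d-1}.$$

**Global approximation.** The set $\mathbb R^d$ is $P$-convex, and parts (a) and (c) assume nothing about $X_1$. So under (P1) and (P2), with $X_2=\mathbb R^d$ and any open $X_1$, conditions (ii) and (iii) are equivalent and imply (i). The earlier approach needs a separate argument to show that (iii) forces $X_1$ to be $P$-convex; see [K21, proof of Corollary 3] and [DK, Lemma 3.2].

**Higher-dimensional characteristic cones.** The proofs do not depend on $x_1$ being a single variable. Let $x_1$, $c$ and $s$ range over $\mathbb R^l$, where $1\le l<d$, and make these changes:

- Replace $\mathbb Re_1$ by $\mathbb R^l\times\{0\}$, and $se_1$ by $(s,0)$.
- Let $I$ and $J$ be boxes, and let $g$ be a product of one-variable cutoffs.
- In (2), integrate over $\mathbb R^l$ with the factor $(2\pi)^{-l}$.

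Everything else is unchanged. After a rotation, (P1) and (P2) then describe the operators that [CK] calls orthogonally degenerate on their linear characteristic cone. So the same proof characterizes the $P$-convex Runge pairs for that class (compare [CK, Theorem 33]).
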